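# Reducing gate errors for single-ion qubits in rare-earth-ion-doped crystals by limiting the time spent in the excited state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single rare-earth ions have long-lived hyperfine qubits, but their optical gates are limited by decay and dephasing of the excited state. We design gates for $^{153}$Eu:Y$_2$SiO$_5$ that shorten the time spent there, and bound their errors analytically in the full 6- and 36-level Lindblad models. Detuned two-color pulses give average single-qubit errors below $4.1\cdot10^{-6}$. If the light must stay inside the spectral windows that limit instantaneous spectral diffusion (ISD), the bound is $2.5\cdot10^{-5}$. The corresponding published errors are $2.1\cdot10^{-4}$ and $3.4\cdot10^{-4}$. In the blockade regime we obtain a controlled-Z error below $7\cdot10^{-4}$, compared with about $2\cdot10^{-3}$. We also show that no optical pulse gives a NOT gate with an error below $2.1\cdot10^{-7}$.

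## I. Introduction

In a rare-earth quantum computer, each qubit is stored in the ground hyperfine levels of one ion and is selected by its optical frequency. Two qubits interact because exciting one ion shifts the optical lines of the other by $\Delta\nu$ [1,2]. The same shift causes ISD when a non-qubit ion is excited, so spectral windows are burned around the laser frequencies [3].

Kinos, Rippe, Kröll, and Walther [1] optimized resonant gates numerically for site 1 of $^{153}$Eu:Y$_2$SiO$_5$. We know of no lower errors than theirs for this system. Later holonomic pulses gave about $10^{-3}$ for single ions [4], and a recent two-qubit scheme for ensembles gave about $5\cdot10^{-3}$ [5].

The ISD-aware single-qubit gate of Ref. [1] keeps the ion excited for $0.84\ \mu$s on average. With virtual excitation this time is instead set by the detuning, so a pulse can be both spectrally narrow and nearly free of decay. Table I summarizes our results.

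**Table I.** Gate errors. Single-qubit values are averages over the six gates used in Ref. [1].

| Operation | Ref. [1] | This work, upper bound |
|---|---|---|
| Single qubit, ISD ignored | $2.1\cdot10^{-4}$ | $4.1\cdot10^{-6}$ |
| Single qubit, inside the windows | $3.4\cdot10^{-4}$ | $2.5\cdot10^{-5}$ |
| Two qubits, blockade regime | about $2\cdot10^{-3}$ | $7\cdot10^{-4}$ |

The ingredients are known. Detuned Raman gates are standard for trapped ions [6] and have been applied to nuclear spins [7,8]. The three-pulse blockade sequence comes from Refs. [9,10]. Hyperbolic secant pulses [11] have served as phase gates in other systems [12,13]. Our contributions are the designs for this ion, error bounds that include every off-resonant transition to all orders, and the lower limit. No simulations are used.

Section II describes the system and the single-qubit gates, and Sec. III their effect on other ions. Section IV treats two-qubit gates. Section V gives the lower limit and the experimental requirements, and Sec. VI concludes. The proofs are in the appendices.

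## II. Single-qubit gate operations

We use the system of Ref. [1]. The ground levels $|0\rangle,|1\rangle,|a\rangle$ lie at $0$, $-90$, and $-209.2$ MHz. The excited levels $|e\rangle,|e'\rangle,|e''\rangle$ lie $\nu_j=0$, $260$, and $451$ MHz below $|e\rangle$. Frequencies quoted in MHz are multiplied by $2\pi$ in formulas. The relative oscillator strengths $f_{ij}$ are [14]

| | $e$ | $e'$ | $e''$ |
|---|---|---|---|
| $0$ | 0.75 | 0.22 | 0.03 |
| $1$ | 0.20 | 0.68 | 0.12 |
| $a$ | 0.05 | 0.10 | 0.85 |

In the rotating-wave approximation,

$$H=H_0+\tfrac12\left[E(t)D+\text{h.c.}\right],\qquad D=\sum_{ij}d_{ij}|j\rangle\langle i|,\qquad |d_{ij}|^2=f_{ij}.$$

Our upper bounds hold for any phases of the $d_{ij}$. No row or column sum of $|d_{ij}|$ exceeds 1.62, so $\|D\|\le1.62$.

Let $N$ project onto the excited levels. Each of them decays through jump operators $|i\rangle\langle j|$ at total rate $\Gamma=1/T_1$. Dephasing has the jump operator $\sqrt{\kappa-\Gamma}\,N$, where $\kappa=2/T_2$. As in Ref. [1], $T_1=1.9$ ms, $T_2=2.6$ ms, and the ground levels do not decohere.

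The error is $\epsilon=1-\langle\Psi|\rho|\Psi\rangle$, where $\Psi$ is the target state, averaged over the six axial states of each qubit. Rotations about $z$ are performed virtually [15].

Consider the evolution $\psi(t)$ without dissipation over a time $T$. Let $G=\sum_kL_k^\dagger L_k$ be the sum over jump operators, and let $J=\int\langle\psi|G|\psi\rangle dt$. Let $\zeta$ be the distance between $\psi(T)$ and the target. Appendix A shows that

$$\epsilon\le J+\zeta^2+\zeta\sqrt{J\,\min(1,\,T\max_t\|G\|)}. \tag{1}$$

For one ion, $J=\kappa\tau_e$, where $\tau_e=\int\langle N\rangle dt$ is the time spent excited. We therefore make $\tau_e$ small.

We apply two tones, each detuned by $y$ above its qubit transition. In the frame of the first tone,

$$E(t)=\Omega\,s(t)\left[1+2e^{-i(\omega t+\beta_0)}\right],\qquad \omega=90\text{ MHz}.$$

The envelope rises as $s=1/(1+e^{14-t/t_r})$ for $0\le t\le28t_r$, stays at 1, and then falls symmetrically. We write $I=\int s^2dt$ and use two designs.

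| Design | $y$ | Largest $\Omega$ | $t_r$ | $I$ | Duration $T$ | $\epsilon_1$ |
|---|---|---|---|---|---|---|
| A | 140 MHz | 1.5 MHz | $0.04\ \mu$s | $71\ \mu$s | $72.2\ \mu$s | $4.1\cdot10^{-6}$ |
| B | 5 MHz | 0.3 MHz | $0.25\ \mu$s | $41\ \mu$s | $48.5\ \mu$s | $2.5\cdot10^{-5}$ |

Every single-qubit gate is an $x$ rotation by an angle $0\le\theta\le\pi$ between two $z$ rotations.

**Result 1.** *For either design and any $\theta\le\pi/2$, there is an amplitude, at most the tabulated one, for which one pulse performs the gate with $\epsilon\le\epsilon_1$. For $\theta>\pi/2$, two pulses give $\epsilon\le2\epsilon_1$.*

These errors are averaged over the start time within one beat period of 11 ns, so at least one start time attains them. The proof is in Appendix B.

The six gates of Ref. [1] are the identity, which needs no pulse, the NOT gate, and four $\pi/2$ rotations. Their average error is thus at most $\epsilon_1$. This is about 50 times lower than the published value for design A, and more than 13 times lower for design B. The reason is that $\tau_e$ is at most 5.22 ns and 31.6 ns per pulse, respectively.

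## III. Off-resonant driving of other ions

Both tones of design B lie inside the windows of Ref. [1], the narrower of which extends about 9 MHz to either side of its qubit transition. That work tests for ISD with copies of the qubit ion detuned by 9 to 11 MHz. We use the same ions, with either sign of the detuning.

**Result 2.** *After any gate of design B, such an ion is excited with an average probability below $1.2\cdot10^{-4}$, including decay and dephasing.*

This is below the disturbance of roughly $3.4\cdot10^{-4}$ accepted in Ref. [1], but the two measures differ. Reference [1] counts every change in the state of the test ion, and our pulses rotate it appreciably within $\{|0\rangle,|1\rangle\}$. We count excitation only, since only excitation produces a dipole-dipole shift.

The windows can be burned so that these rotations do not fill them. Let $x$ be the optical offset of an ion from the qubit. In $|0\rangle$ or $|1\rangle$, the ion absorbs at a window center when

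$$x\in\{-90,0,90,170,260,350,361,451,541\}\text{ MHz}.$$

In $|a\rangle$ it does so when

$$x\in\{-209.2,-119.2,50.8,140.8,241.8,331.8\}\text{ MHz}.$$

The two sets are at least 18.2 MHz apart. Every ion can therefore be placed either in $|a\rangle$ or in the span of $|0\rangle$ and $|1\rangle$, with all its absorption at least 9.1 MHz from both centers.

Our pulses carry more energy than resonant ones, which has two costs. First, non-qubit ions scatter more light, and we have not repeated the many-ion ISD statistics of Ref. [3]. Second, other qubits are rotated coherently. A second-order estimate gives at most 1.4% of the gate angle for design B at a separation of 1 GHz. The fraction is much larger for design A, which therefore suits isolated ions. We do not analyze how to compensate these rotations. As in Ref. [1], the errors in Table I exclude crosstalk between qubits.

## IV. Two-qubit gate operations

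Two ions interact through $\Delta\nu\,N_AN_B$. Following Ref. [1], the pulses for one ion do not drive the other. With $\tau=60$ ns, we apply three pulses on $|0\rangle\to|e\rangle$:

1. A resonant $\pi$ pulse on the control, with Rabi frequency $\tau^{-1}\operatorname{sech}(t/\tau+12)$.
2. A $2\pi$ pulse on the target, with Rabi frequency $2\tau^{-1}\operatorname{sech}(t/\tau)$ and a constant detuning.
3. A second $\pi$ pulse on the control, centered at $t=12\tau$.

The pulses overlap, and all are cut at $|t|=24\tau$. The gate lasts $2.88\ \mu$s, and the peak Rabi frequency is 5.3 MHz.

A $2\pi$ secant pulse returns a two-level system to its ground state at every detuning [11]. The blockade therefore need not be strong, and the detuning of the target pulse can be used to set the conditional phase.

**Result 3.** *Let $|\Delta\nu|\ge7.5$ MHz, and let $\Delta\nu$ be at least 30 MHz from each of $-90$, $170$, $260$, $361$, and $451$ MHz. For some target detuning of magnitude at most 1.6 MHz, the sequence is a controlled-Z gate with $\epsilon<7\cdot10^{-4}$, up to virtual $z$ rotations.*

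The proof is in Appendix C. The excluded values are the shifts that bring another target transition into resonance. Two additional $\pi/2$ rotations turn the gate into a CNOT. Below 7.5 MHz we do not improve on the interaction gate of Ref. [1].

To check ISD here, we treat a non-qubit ion as an isolated two-level system without dissipation. The Rosen–Zener formula [11] states that a secant pulse of area $\mathcal A$ and detuning $\Delta$ excites it with probability $\sin^2(\mathcal A/2)\operatorname{sech}^2(\pi\Delta\tau/2)$. At 9 MHz or more from the qubit line, this gives less than $4\cdot10^{-4}$ for the two control pulses together and less than $7\cdot10^{-4}$ for the target pulse. Both figures hold for any oscillator strength in the table of Sec. II.

## V. Lower limit and experimental requirements

The optical dipole does not act on the nuclear spin, so physically $d$ is a unitary matrix of nuclear-state overlaps. The nuclear state can then be flipped only while the ion is excited. Wesenberg *et al.* [16] used similar reasoning to bound the cost of entanglement.

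**Result 4.** *Let $d$ be unitary, and let $\sigma$ be the larger of the energy standard deviations of $D|0\rangle$ and $D|1\rangle$. For every field $E(t)$, of any strength and duration, a NOT gate has*

$$\epsilon\ge\frac{\Gamma}{3\sigma+6\Gamma}.$$

The proof is in Appendix D. Here $\sigma=130.6$ MHz, which gives $\epsilon\ge2.1\cdot10^{-7}$. The NOT gate of design A is within a factor of 40 of this limit.

The single-qubit gates are slower than those of Ref. [1] and rely more on ground-state coherence. A ground-state dephasing time $T_g$ would add an error of order $T/T_g$. As an estimate, $T_g$ should be tens of seconds for design A and several seconds for design B. Hours have been measured in Eu:Y$_2$SiO$_5$ with a suitable magnetic field and dynamical decoupling [17]. The qubit splitting should be known to tens of hertz.

The amplitude and phases in Result 1 and the detuning in Result 3 are shown to exist by continuity. In an experiment they would be calibrated.

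## VI. Conclusion

Shortening the time in the excited state lowers the average single-qubit error in this system to at most $4.1\cdot10^{-6}$, or $2.5\cdot10^{-5}$ inside the spectral windows. It lowers the two-qubit error in the blockade regime to less than $7\cdot10^{-4}$. The price is longer single-qubit gates and stronger off-resonant driving of other ions. Compensating that driving in a large register, and improving gates between weakly coupled ions, remain open.

## Appendix A: Two general estimates

**Dissipation.** Let $\tilde\psi$ evolve under $H-iG/2$. Then $\rho\ge|\tilde\psi\rangle\langle\tilde\psi|$. The difference $\chi=\psi-\tilde\psi$ obeys $\dot\chi=-iH\chi+G(\psi-\chi)/2$. With $Y=\int\operatorname{Re}\langle\chi|G|\psi\rangle dt$, at the final time

$$\|\chi\|^2=Y-\int\langle\chi|G|\chi\rangle dt,\qquad \operatorname{Re}\langle\psi|\chi\rangle=\frac{J-Y}{2}.$$

The first identity gives $Y\ge0$ and, on completing the square, $\|\chi\|^2\le J/4$. Duhamel's formula also gives

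$$\|\chi\|\le\tfrac12\int\|G\psi\|dt\le\tfrac12\sqrt{JT\max_t\|G\|}.$$

Hence $\operatorname{Re}\langle\Psi|\tilde\psi\rangle\ge1-\zeta^2/2-J/2-\zeta\|\chi\|$, and squaring proves Eq. (1). By Cauchy–Schwarz, Eq. (1) also holds for averages, with the mean of $J$ and the root mean square (rms) of $\zeta$.

**Leakage.** We use the complex-time method of exponential adiabatic estimates [18]. Let $H=H_0+s(t)W$, where $s$ is real on the real axis and analytic for $|\operatorname{Im}t|\le h$. Suppose that $H$ tends exponentially to $H_\pm$ as $\operatorname{Re}t\to\pm\infty$. Let $S$ be the scattering operator.

Move the path of the Schrödinger equation to $\operatorname{Im}t=\pm h$. The vertical ends of the path produce factors $e^{\pm hH_+}$ and $e^{\mp hH_-}$. Along the horizontal part, the norm grows at a rate of at most $\|W\||\operatorname{Im}s|$. Thus

$$\|e^{\pm hH_+}Se^{\mp hH_-}\|\le\exp\Big(\|W\|\int|\operatorname{Im}s(t+ih)|\,dt\Big).$$

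Suppose the initial energies lie in an interval. Using one sign for upward transitions and the other for downward ones, the amplitude to end at least $\Delta$ outside that interval is at most

$$\sqrt2\exp\Big(-h\Delta+\|W\|\int|\operatorname{Im}s(t+ih)|\,dt\Big). \tag{A1}$$

For a logistic ramp, the integral equals $h$ whenever $h<\pi t_r$. For $s=\operatorname{sech}t$, it equals $2\operatorname{artanh}(\sin h)$ whenever $h<\pi/2$.

## Appendix B: Proof of Results 1 and 2

**Floquet form.** Write the state as $\sum_n\Psi_ne^{in(\omega t+\beta_0)}$ [19]. Then

$$i\dot\Psi=(K+sW)\Psi,\qquad K=H_0+n\omega,$$

with constant $W$. Squared norms in this space are averages over $\beta_0$, or equivalently over the start time. All our estimates are uniform in a cutoff on $n$, so we may treat the operators as matrices and remove the cutoff afterward.

The kernel of $K$ is spanned by $|0,0\rangle$ and $|1,1\rangle$. Let $P$ project onto it, and let $Q$ project onto the other ground states. On the range of $Q$, $|K|\ge g_a=29.2$ MHz. On the excited states, $|K|\ge g_x$, the smallest distance from any $y+\nu_j$ to a multiple of $\omega$. We have $g_x=39$ MHz for design A and $5$ MHz for design B.

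Put $B=WP$. Then

$$\|W\|\le w=2.43\,\Omega,\qquad\|B\|\le b=\sqrt7\,\Omega/2.$$

The second bound holds because $B^\dagger B$ has diagonal entries $5\Omega^2/4$ and off-diagonal entries of modulus at most $\Omega^2/2$. Set $g=\min(g_a,g_x)$ and $\gamma=g-2w>0$.

Define $X=-K^{-1}B$ and $\Lambda=B^\dagger X$. Also define $\alpha_i(z)=\sum_jf_{ij}/(z+\nu_j)$ and $\mu_i(z)=\sum_jf_{ij}/(z+\nu_j)^2$. Then

$$\Lambda_{00}-\Lambda_{11}=\tfrac{\Omega^2}{4}\left[\alpha_0(y)+4\alpha_0(y+\omega)-\alpha_1(y-\omega)-4\alpha_1(y)\right],$$

$$|\Lambda_{01}|=\tfrac{\Omega^2}{2}|R|,\qquad R=\sum_j\frac{d_{0j}^*d_{1j}}{y+\nu_j},$$

$$m^2:=\operatorname{Tr}X^\dagger X=\tfrac{\Omega^2}{4}\left[\mu_0(y)+4\mu_0(y+\omega)+\mu_1(y-\omega)+4\mu_1(y)\right].$$

For any phases, the triangle inequality gives $|R|\ge R_{\min}$, with $R_{\min}=1.697\cdot10^{-3}\ \text{MHz}^{-1}$ for design A and $7.586\cdot10^{-2}\ \text{MHz}^{-1}$ for design B.

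**Fixed envelope.** For $0\le s\le1$, the operator $H=K+sW$ has two eigenvalues in $[-w,w]$, and all others have modulus at least $g-w$. Let $\Pi(s)$ project onto the two. Eliminating the components outside $P$ from the eigenvalue equation gives $\|H\Pi\|\le\lambda:=b^2/\gamma$.

The operator $W$ connects only ground states with excited states. Applying $Q$ and $N$ to $H\Pi=\Pi H\Pi$ therefore gives

$$\|Q\Pi\|\le\frac{w\|N\Pi\|}{g_a-\lambda},\qquad K(N\Pi-sX\Pi)=N\Pi H\Pi-sNWQ\Pi.$$

The last right-hand side has norm at most $c\|N\Pi\|$, where $c=\lambda+w^2/(g_a-\lambda)$. Put $m_1=m/(1-c/g_x)$. Using $B^\dagger K^{-1}=-X^\dagger$, we obtain

$$\|N\Pi\|\le sm_1,\qquad\|N\Pi-sX\Pi\|\le s(m_1-m),\qquad\|B^\dagger(N\Pi-sX\Pi)\|\le s\,m\,m_1c. \tag{B1}$$

Next, differentiate $[H,\Pi]=0$ with respect to $s$. The operator $F=(1-\Pi)(\Pi'-X)\Pi$ satisfies

$$HF-FH=-(1-\Pi)\left[W(1-P)+sWX-XH\right]\Pi.$$

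The left side has norm at least $(g-w)\|F\|-w\|F\|=\gamma\|F\|$. Since $w/(g_a-\lambda)<0.2$ in every case below,

$$\|\Pi'\|\le p:=m+(2.2w+\lambda)m_1/\gamma.$$

**Ramps.** Apply Eq. (A1) with $\Delta=g-w$ and $h\to\pi t_r$, and add the effect of cutting the tails. Each ramp leaks an amplitude of at most

$$\ell=\sqrt2\,e^{-\pi t_r\gamma}+2wt_re^{-14}.$$

The quantity $q=\|(1-\Pi)\Psi\|$ changes by at most $p\,|ds|$. Starting from either end of a ramp gives

$$q\le2\ell+p\min(s,1-s). \tag{B2}$$

During a second pulse, $2\ell$ is replaced by $4\ell$. For each ramp,

$$\int s\min(s,1-s)\,dt\le t_r\ln2,\qquad\int\min(s,1-s)^2dt\le t_r(2\ln2-1).$$

**Rotation and excited time.** Decompose

$$N\Psi=sX\Psi+(N\Pi-sX\Pi)\Psi+(N-sX)(1-\Pi)\Psi, \tag{B3}$$

and note that $\|N-sX\|\le\sqrt{1+m^2}<1.002$. Insert Eq. (B3) into $iP\dot\Psi=sB^\dagger N\Psi$. By Eqs. (B1) and (B2), the qubit block $M$ of one pulse obeys

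$$\|M-e^{-iI\Lambda}\|\le\delta:=I\,m\,m_1c+1.002\,b\,(2\ell T+2pt_r\ln2).$$

The rms of $\|X\Psi\|$ over the inputs is at most $m/\sqrt2$. Put $m_2=m/\sqrt2+m_1-m$ and $\bar p=1.002p$. Then Eq. (B3) gives, for each pulse,

$$\sqrt{\tau_e}\le\Big[m_2^2I+2t_r\big(2\ln2\;m_2\bar p+(2\ln2-1)\bar p^2\big)\Big]^{1/2}+4.01\,\ell\sqrt T.$$

The constants at the largest amplitude follow. Rates are in rad/$\mu$s, and all the bounds remain valid at smaller amplitudes.

| | Design A | Design B | Test ions |
|---|---|---|---|
| $w$, $b$ | 22.91, 12.47 | 4.581, 2.494 | 4.581, 2.494 |
| $g_x$, $\gamma$ | 245.0, 137.6 | 31.41, 22.25 | 18.84, 9.68 |
| $\lambda$, $c$ | 1.14, 4.02 | 0.280, 0.395 | 0.643, 0.758 |
| $m$, $m_1$ | 0.0118, 0.0120 | 0.0375, 0.0380 | 0.0469, 0.0489 |
| $p$ | 0.0163 | 0.0552 | 0.102 |
| $\ell$ | $1.6\cdot10^{-6}$ | $2\cdot10^{-6}$ | $7.1\cdot10^{-4}$ |
| $\delta$ | 0.055 | 0.072 | not needed |
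| $\tau_e$ | 5.22 ns | 31.6 ns | 65 ns |

**Calibration.** Let $U_M$ be the unitary polar factor of $M$. Then $\|M-U_M\|\le4\ell^2$, and $U_M$ depends continuously on $\Omega$. It is an $x$ rotation by some angle $\theta_M$ between two $z$ rotations, and $\theta_M=0$ at $\Omega=0$.

Now take $\Omega^2$ equal to $R_{\min}/|R|$ times its largest value. The axis of $e^{-iI\Lambda}$ is tilted from the equator by $\vartheta$, where $\tan\vartheta=|\Lambda_{00}-\Lambda_{11}|/(2|\Lambda_{01}|)$. The off-diagonal element has modulus $\cos\vartheta\,\sin(I|\Lambda_{01}|/\cos\vartheta)$.

- For design A, $I|\Lambda_{01}|=0.852$ and $\tan\vartheta\le0.179$. The arcsine of this modulus exceeds 0.846.
- For design B, $I|\Lambda_{01}|=0.879$ and $\tan\vartheta\le0.040$. The arcsine exceeds 0.878.

By the triangle inequality for angles between states, $\theta_M/2$ is at least this arcsine minus $\arcsin(\delta+4\ell^2)$. In both cases that exceeds $\pi/4$. The intermediate value theorem therefore supplies every $\theta_M\in[0,\pi/2]$.

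Changing the relative phase of the tones conjugates $M$ by a $z$ rotation. Two pulses with a suitable phase difference thus give the angle $2\theta_M$. In all cases $\zeta\le5\ell$, and Eq. (1) with $J=\kappa\tau_e$ per pulse proves Result 1.

**Test ions.** For these ions, $y$ is replaced by a value in $[-6,-4]$ or $[14,16]$ MHz. Then $g_x\ge3$ MHz, and $m$ is largest at $-4$ MHz. This gives the last column of the table.

Apply Eq. (1) to two pulses, taking as target the normalized part of the final state in the range of $P$. We have $J\le1.0\cdot10^{-4}$ and $\zeta\le2.9\cdot10^{-3}$, so $\epsilon<1.2\cdot10^{-4}$. The target lies in the ground manifold, which proves Result 2.

## Appendix C: Proof of Result 3

Set $\tau=1$ and $s=\operatorname{sech}t$. One ion driven by one tone has the Hamiltonian $H_0(u)+rsW$. Here $W=(D+D^\dagger)/\sqrt{0.75}$, $\|W\|\le1.871$, and

$$H_0(u)=\operatorname{diag}(0,\,-33.93,\,-78.87,\,u,\,u-98.02,\,u-170.02).$$

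The control pulses have $r=1/2$ and $u=0$. The target pulse has $r=1$. It has $u=u_0$ when the control is unexcited and $u=u_0+v$ otherwise. Here $v=\Delta\nu\,\tau$ satisfies $|v|\ge2.827$, and we take $|u_0|\le0.6$.

Call the shift *near* if $|\Delta\nu|\le30$ MHz, so that $2.2\le|u_0+v|\le12$. Otherwise call it *far*. For a far shift, levels $0$ and $1$ are at least 10.7 from every other level of $H_0(u_0+v)$.

**Separating the pulses.** Work in the interaction picture, and let $U_k(t)$ be the propagator of drive $H_k$ alone. The product $U_2U_1$ is generated by $H_2+U_2H_1U_2^\dagger$. It therefore differs from the joint propagator by at most

$$2\iint_{t>t'}\|H_1(t)\|\,\|H_2(t')\|\,dt\,dt'.$$

For neighboring pulses, this is at most $\|W\|^2\int_{12}^\infty(2x/\sinh x)\,dx<1.12\cdot10^{-3}$. Adding all pairs and the cut tails, the true propagator $U$ is within $o=2.3\cdot10^{-3}$ of $U_3U_2U_1$ at all times.

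**One pulse.** Let $P$ project onto $\{0,e\}$ or onto a single level. Split $rW=A+B+B^\dagger+C$, where $A=PrWP$ and $B=(1-P)rWP$. Define

$$X_{kj}=\frac{B_{kj}}{E_j-E_k},\qquad\Lambda=B^\dagger X,\qquad m=\|X\|,\qquad n=\|XA-CX\|+m\|\Lambda\|,$$

where $E_j$ are the entries of $H_0(u)$. The matrix $\Lambda$ is real and diagonal.

Let $i\dot\phi=(H_0+sA+s^2\Lambda)\phi$ within $P$. Substituting $(1+sX)\phi$ into the full equation leaves the residual

$$\left[i\dot sX+s^2(XA-CX)+s^3X\Lambda\right]\phi.$$

It is orthogonal to $P$ and has norm at most $z(t)=m|\dot s|+ns^2$. The approximation error is thus at most $\int_{-\infty}^tz$.

Run the same estimate backward. A solution that ends in $P$ has a component outside $P$ of at most $ms+\int_t^\infty z$. Pairing that solution with the residual shows that the $P$ block of the scattering operator differs from the one for $\phi$ by at most

$$\eta=\int z\Big(ms+\int_t^\infty z\Big)dt=2(m+n)^2+m(m+\pi n/2).$$

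Adding moduli entry by entry gives the following upper bounds.

| Row | Case | $P$ | $m$ | $n$ | $\Vert\Lambda\Vert$ | $\eta$ |
|---|---|---|---|---|---|---|
| 1 | control | $\{0,e\}$ | 0.008 | 0.0063 | 0.0023 | 0.0006 |
| 2 | target, $\lvert u\rvert\le0.6$ | $\{0,e\}$ | 0.016 | 0.025 | 0.009 | 0.0043 |
| 3 | target, $\lvert u\rvert\le12$ | $\{0,e\}$ | 0.024 | 0.0341 | 0.0132 | 0.0087 |
| 4 | target, $\lvert u\rvert\le12$ | $\{1\}$ | 0.030 | 0.057 | 0.019 | 0.019 |
| 5 | target, far | $\{0\}$ or $\{1\}$ | 0.095 | 0.19 | 0.103 | 0.20 |

For example, in row 3 the entries $X_{1e}$, $X_{ae}$, $X_{e'0}$, and $X_{e''0}$ have moduli at most 0.0236, 0.0039, 0.0063, and 0.0013. The two orthogonal columns of $XA-CX$ then have norms at most 0.0337.

Rows 4 and 5 use $\|CX\|\le\|W\|m$. In row 5, at most one excited level lies within 36 of the initial level. The squared couplings sum to $4/3$, and none exceeds 1.

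Equation (A1) with $h=1.23$ bounds the amplitude that leaves $P$. It is below $10^{-8}$ in rows 1–4 and for level $1$ of the control. It is below $2\cdot10^{-3}$ in row 5.

**Return to the qubit levels.** In rows 1–3, both entries of $\Lambda$ are positive, so their difference is at most $\|\Lambda\|$. A control pulse therefore fails to flip $0\leftrightarrow e$ with an amplitude of at most $a=\eta+\|\Lambda\|=0.0029$.

Without $\Lambda$, the target pulse has the exact solution

$$c_0=\frac{u+i\tanh t}{u-i},\qquad c_e=-\frac{s}{u-i}.$$

The first-order amplitude that $\Lambda$ leaves in $e$ is at most

$$\|\Lambda\|\,\Big|\int s^2c_0c_ee^{iut}dt\Big|=\|\Lambda\|\,\frac{\pi|u|}{3}\operatorname{sech}\frac{\pi u}{2}.$$

Higher orders add at most $2\|\Lambda\|^2$. Including $\eta$, the residual amplitude is at most $b_0=0.0085$ for $|u|\le0.6$ and $b_1=0.011$ for $2.2\le|u|\le12$.

Let $S(u)$ be the scattering operator of the target pulse. With control input $0$ and target input $k$, the diagonal element of $U_3U_2U_1$ is a factor of modulus at least $1-a^2$ times $S_{kk}(u_0+v)$, plus a term of modulus at most $a^2$. With control input $1$, it is a phase times $S_{kk}(u_0)$. The factor and the phase do not depend on $k$, and the omitted terms are negligible at the stated precision.

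Summing $2(1-|\text{diagonal element}|)$ over the four inputs gives

$$8a^2+b_0^2+b_1^2+(2\cdot10^{-3})^2<2.7\cdot10^{-4}.$$

After adding $o$, each basis state returns to itself within 0.015, up to a phase. The rms distance is $\zeta\le0.0106$.

**Conditional phase.** Take $v>0$, the other sign being symmetric. Let $\Phi$ be the conditional phase of the true propagator. It is continuous in $u_0$.

For a near shift, the exact solution gives the nominal value $2\arctan u_0-2\arctan(u_0+v)$. This is below $-\pi-0.23$ at $u_0=-0.6$ and above $-\pi+1$ at $u_0=0.6$. Each of the four target amplitudes deviates in phase by at most $2\|\Lambda\|+\arcsin\eta$. Rows 2, 3, and twice row 4, together with $4o$, give a total deviation below 0.19.

For a far shift, the nominal value is $-\pi+2\arctan u_0$, which equals $-\pi\pm1.08$ at the endpoints. Rows 2, 4, and twice row 5, together with $4o$, give a deviation below 0.92.

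In both cases some $u_0$ gives $\Phi=-\pi$ exactly. Virtual $z$ rotations remove the remaining phases.

**Dissipation.** Before the center of a pulse, $\int_{-\infty}^tz\le ms+ns^2$. The excited amplitude is then at most its two-level value plus $(2m+n+\|\Lambda\|)s$, and the $\Lambda$ term is absent when $P$ is a single level. For $t\le0$ this gives the following bounds on the excited amplitudes:

- Target: $1.07s$ for input $0$ and $0.38s$ for input $1$.
- Control with input $0$, for $t\le-12$: $\sqrt{[1+\tanh(t+12)]/2}+0.025\,s(t+12)$.
- Control with input $1$: $0.045\,s(t+12)$. This also holds after the pulse center, because level $1$ returns to itself.

For $t\ge0$, the mirrored bounds follow by evolving backward from the final state. Adding $o+0.015<0.018$ makes all of them valid for $U$.

Now average over the inputs and integrate over $|t|\le24$. The excited time of the target is at most

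$$\left(\sqrt{1.07^2+0.38^2}+0.018\sqrt{48}\right)^2<1.6.$$

For the control, input $0$ contributes at most 12 to the average during $|t|\le12$. All other contributions total at most

$$\left(\sqrt{\tfrac12\ln2}+0.025+0.018\sqrt{12}\right)^2+\tfrac12\left(0.09+0.018\sqrt{48}\right)^2<0.49.$$

During $|t|\le12$, replace the control's dephasing operator $N_A$ by $N_A-1/2$. This leaves the master equation unchanged, and $(N_A-1/2)^2=1/4$. Restoring units,

$$J\le\left[12.49\,\Gamma+6.49\,(\kappa-\Gamma)+1.6\,\kappa\right]\tau<5.7\cdot10^{-4}.$$

More precisely, this expression equals $5.63\cdot10^{-4}$. With $\|G\|\le2\kappa$ and $T=2.88\ \mu$s, Eq. (1) gives

$$\epsilon\le(5.63+1.13+0.17)\cdot10^{-4}<7\cdot10^{-4}.$$

## Appendix D: Proof of Result 4

Let $O=|0\rangle\langle0|+D|0\rangle\langle0|D^\dagger$. Since $d$ is unitary, $O$ commutes with the drive and with $N$. Its commutator with $H_0$ is supported on the excited levels and has norm at most $\sigma$.

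Let $\tilde\rho$ be the unnormalized state in which no decay has occurred, starting from $|0\rangle$. Then

$$\frac{d}{dt}\operatorname{Tr}O\tilde\rho\ge-(\sigma+\Gamma)\operatorname{Tr}N\tilde\rho.$$

The probability of at least one decay is $p_0=\Gamma\int\operatorname{Tr}N\tilde\rho\,dt$. Because $O|1\rangle=0$, the final value of $\operatorname{Tr}O\tilde\rho$ is at most the error $\epsilon^{(0)}$ for this input. Therefore

$$p_0\ge(1-\epsilon^{(0)})\,\frac{\Gamma}{\sigma+\Gamma}.$$

The same holds for input $|1\rangle$. Since $\epsilon^{(0)}+\epsilon^{(1)}\le6\epsilon$, the average decay probability satisfies $p_d\ge(1-3\epsilon)\Gamma/(\sigma+\Gamma)$.

A decay prepares a definite ground level. The part of the channel that contains a decay therefore has the form $\rho\mapsto\sum_k\operatorname{Tr}(M_k\rho)\rho_k$, with $M_k\ge0$ and $\sum_k\operatorname{Tr}M_k=2p_d$. Averaged over the six inputs, term $k$ contributes at most $\operatorname{Tr}M_k/3$ to the fidelity. The average fidelity is thus at most $(1-p_d)+2p_d/3$, so $\epsilon\ge p_d/3$. Combining the two inequalities proves Result 4.

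## References

1. A. Kinos, L. Rippe, S. Kröll, and A. Walther, Phys. Rev. A **104**, 052624 (2021); arXiv:2108.04498.
2. A. Kinos *et al.*, arXiv:2103.15743.
3. A. Kinos, L. Rippe, A. Walther, and S. Kröll, arXiv:2110.09884.
4. Z. Kang *et al.*, arXiv:2409.06318.
5. L. Lin *et al.*, arXiv:2604.07163.
6. R. Ozeri *et al.*, Phys. Rev. A **75**, 042329 (2007).
7. J. O'Sullivan *et al.*, arXiv:2410.10432.
8. J. K. Krondorfer, M. Diez, A. Kruckenhauser, and A. W. Hauser, arXiv:2605.09715.
9. D. Jaksch *et al.*, Phys. Rev. Lett. **85**, 2208 (2000).
10. N. Ohlsson, R. K. Mohan, and S. Kröll, Opt. Commun. **201**, 71 (2002).
11. N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).
12. S. E. Economou, L. J. Sham, Y. Wu, and D. G. Steel, Phys. Rev. B **74**, 205415 (2006).
13. G. S. Barron *et al.*, arXiv:1903.00969.
14. B. Lauritzen *et al.*, Phys. Rev. B **85**, 115111 (2012).
15. D. C. McKay *et al.*, Phys. Rev. A **96**, 022330 (2017).
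16. J. H. Wesenberg, K. Mølmer, L. Rippe, and S. Kröll, Phys. Rev. A **75**, 012304 (2007).
17. M. Zhong *et al.*, Nature **517**, 177 (2015).
18. A. Joye, H. Kunz, and C.-E. Pfister, Ann. Phys. (N.Y.) **208**, 299 (1991).
19. J. H. Shirley, Phys. Rev. **138**, B979 (1965).
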